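\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mueq}{\mu_{\mathrm{eq}}}
\newcommand{\config}{\mathcal{X}}
\newcommand{\probas}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}_N}
\newcommand{\Pol}{\mathrm{Pol}_N}
\newcommand{\Van}{\mathsf{D}}
\newcommand{\Max}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\midd}{{\mathrm{mid}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2.}}

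\begin{document}
\title{Local microscopic behavior for $2$D Coulomb gases\\ without regularity of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the local empirical fields of the two-dimensional Coulomb gas in an arbitrary lower semi-continuous confining potential. It holds at every temperature, at every Lebesgue point where the equilibrium density is positive, and at every diverging mesoscopic scale. The droplet may have empty interior, and the equilibrium measure may have a singular part. For $\beta\le2$ the principle holds in every van Hove sequence of windows inside the droplet on which the equilibrium measure is asymptotically uniform, whatever the potential does elsewhere. We show that this last statement is false for every $\beta>2$.
\end{abstract}

\section{Introduction}
\subsection{General setting}
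We identify $\R^2$ with $\C$. Given an inverse temperature $\beta>0$ and a potential $V$, the two-dimensional Coulomb gas is the probability measure
\begin{equation}\label{gibbs}
\frac1{Z_{N,\beta}}\exp\Big(-\frac\beta2\Big(\sum_{i\ne j}-\log|x_i-x_j|+N\sum_{i=1}^NV(x_i)\Big)\Big)\,dx_1\dots dx_N
\end{equation}
on $\C^N$. We assume only what is needed to define this measure and its equilibrium measure (Assumption~\ref{ass}).

\paragraph{The macroscopic behavior.}
The equilibrium measure $\mueq$ is the probability measure minimizing $\iint-\log|z-t|\,d\mu(z)d\mu(t)+\int Vd\mu$. Its support $\Sigma$, the \emph{droplet}, is compact \cite{ST}. For regular potentials, $\mueq$ is the limit of the empirical measure of the particles.

\paragraph{Microscopic behavior for regular potentials.}
After a dilation by $\sqrt N$, the particles are described by \emph{empirical fields}, which are averages of the configuration over translations. Lebl\'e and Serfaty \cite{LS} proved a large deviation principle (LDP) for macroscopic averages. Lebl\'e \cite[Theorem 1]{Leb} localized it to squares of side $N^\delta$, $0<\delta<1/2$, around an interior point of $\Sigma$. Armstrong and Serfaty \cite[Theorem 3]{AS} reached all diverging side lengths, for squares at blown-up distance at least $CN^{1/4}$ from the boundary of the droplet. They also treated higher dimensions and temperatures depending on $N$. Related bounds on the number of points are proved in \cite{BBNY,Tho1,Tho2}.

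In all three large deviation results, $\mueq$ has a H\"older continuous density on $\Sigma$. The two local results rest on a bootstrap on scales for the electric energy. This requires a large neighborhood of the window on which the density is bounded above and below.

\paragraph{Microscopic behavior for arbitrary potentials.}
The rate function in these theorems depends on $V$ only through the value of the density at one point. One may therefore hope that the LDP holds wherever this value is defined and positive, much as the local theory of orthogonal polynomials extends to almost every point for very general measures \cite{Tot}. We prove that it does. We also determine the temperatures at which a hypothesis on the window alone is enough.

\subsection{Preliminary notation and definitions}
We write $D(z,r)$ for the open disk, $D_r=D(0,r)$, and $C(z,L)=z+[-L/2,L/2)^2$. Lebesgue measure is denoted by $|\cdot|$, and a constant $m$ is identified with the measure $m\,dz$.

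From now on we use blown-up coordinates. We let $\PP$ be the law of the configuration $X=\sum_i\delta_{\sqrt Nx_i}$ under \eqref{gibbs}, and we call its points $x_i$ again. We set
\[
\mu(A)=N\mueq(A/\sqrt N),\qquad \Sigma'=\sqrt N\,\Sigma,\qquad z_0'=\sqrt N z_0 .
\]

Let $\config$ be the space of locally finite point configurations, with the vague topology. Let $\probas(\config)$ be the space of probability measures on $\config$, with the weak topology. If $\theta_z$ denotes the translation by $-z$, the empirical field in a Borel set $\Lambda$ of finite positive area is
\[
i_\Lambda(X)=\frac1{|\Lambda|}\int_\Lambda\delta_{\theta_z(X\cap\Lambda)}\,dz\in\probas(\config).
\]
Such sets $\Lambda_N$ form a \emph{van Hove sequence} if $|\{z:\operatorname{dist}(z,\partial\Lambda_N)\le r\}|=o(|\Lambda_N|)$ for every $r>0$. They need not be connected, and their shape is otherwise arbitrary.

We call $z_0$ a \emph{Lebesgue point of $\mueq$ with density $m$} if
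\[
|\mueq-m|\big(D(z_0,r)\big)=o(r^2)\quad\text{as }r\to0 .
\]
Almost every point of the plane is a Lebesgue point, $m$ being the value at that point of the density of the absolutely continuous part of $\mueq$.

\subsection{Rate function}
For $m>0$ and a stationary point process $P$ of intensity $m$, let
\[
\mathcal F^m_\beta(P)=\frac\beta2\mathbb W_m(P)+\mathsf{ent}[P|\mathbf\Pi^m]
\]
be the free energy of \cite{LS,Leb}. Here $\mathbb W_m(P)$ is the expected renormalized energy with background $m$, and $\mathsf{ent}$ is the specific relative entropy with respect to the Poisson process $\mathbf\Pi^m$. We set $J_m=\mathcal F^m_\beta-\min\mathcal F^m_\beta$ on these processes and $J_m=+\infty$ on the rest of $\probas(\config)$. Both terms of $\mathcal F_\beta^m$ are affine, so $J_m$ is convex. Apart from convexity, we use only the following special case of \cite[Theorem~1]{Leb}; see also \cite[Theorem~3]{AS}.

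\begin{prop}[\cite{Leb}]\label{prop:ref}
For an integer $L$, let $\mathbb Q_L$ be the law of the blown-up gas of $L^4$ particles in the potential $\pi m|z|^2$. As $L\to\infty$, the law of $i_{C(0,L)}$ under $\mathbb Q_L$ satisfies an LDP at speed $L^2$ with good rate function $J_m$.
\end{prop}

\subsection{Statement of the results}
Throughout, $V$ satisfies Assumption~\ref{ass}. We say that \emph{the LDP holds in $(\Lambda_N)$ with density $m$} if the law of $i_{\Lambda_N}$ under $\PP$ satisfies an LDP on $\probas(\config)$ at speed $|\Lambda_N|$ with good rate function $J_m$.

\begin{theo}\label{th1}
Let $\beta>0$, and let $z_0$ be a Lebesgue point of $\mueq$ with density $m\in(0,\infty)$. For every sequence $R_N\to\infty$ with $R_N=o(\sqrt N)$, the LDP holds in the squares $C(z_0',R_N)$ with density $m$.

More generally, it holds in every van Hove sequence $\Lambda_N\subset D(z_0',r_N)$ with $r_N=o(\sqrt N)$ and $\liminf|\Lambda_N|/r_N^2>0$. The last condition can be dropped if $\mueq$ has, near $z_0$, a density which is continuous at $z_0$.
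\end{theo}

The second result makes no reference to a point or to intermediate scales.

\begin{theo}\label{th2}
Let $m>0$ and let $\Lambda_N\subset\Sigma'$ be a van Hove sequence such that
\begin{equation}\label{flat}
|\mu-m|(\Lambda_N)=o(|\Lambda_N|).
\end{equation}
If $\beta\le2$, the LDP holds in $(\Lambda_N)$ with density $m$. If $V$ is $C^{1,1}$ in a neighborhood of $\Sigma$, the same is true for every $\beta>0$.
\end{theo}

The threshold $\beta=2$ is sharp, even among continuous potentials.

\begin{theo}\label{th3}
For every $\beta>2$ there are a continuous potential $V$ and, for large $N$, disks $\Lambda_N\subset\Sigma'$ of radius $\log N$ with the following properties. The measure $\mu$ coincides with Lebesgue measure on $\Lambda_N$, and $\PP(X(\Lambda_N)=0)\to1$ along a subsequence. In particular, the LDP does not hold in $(\Lambda_N)$ with density $1$.
\end{theo}

\paragraph{Comments and open questions.}
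Theorem~\ref{th1} applies at almost every point where the density is positive. For example, let $\Sigma$ be a nowhere dense compact set of area $1$, equal to the support of $\1_\Sigma\,dz$, and let $V(z)=2\int_\Sigma\log|z-t|\,dt+\operatorname{dist}(z,\Sigma)^2$. The droplet has no interior point. Yet at almost every point of $\Sigma$ the large deviations are those of the quadratic potential, at all scales.

Theorem~\ref{th2} covers windows touching the edge of the droplet, a case left open in \cite{Leb}, with no assumption on the geometry of $\partial\Sigma$. It also covers thin strips and unions of distant squares.

The theorem of \cite{Leb} contains, besides the LDP, a bound on the electric energy in the window. We do not use such a bound, and we do not claim one for rough potentials. We do not address the uniqueness of the minimizers of $J_m$. Our method is specific to the plane.

\subsection{Plan of the paper and sketch of the proof}
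We cut $\Lambda_N$ into squares of large \emph{fixed} side $L$. An exponential moment of the empirical field is then a product of exponential moments for single squares. Each factor is taken under the Gibbs measure tilted by the contribution of the previous squares. A tilt changes by a bounded amount when one particle moves, and all our estimates are stable under such tilts. As a result, we only need to understand events of probability $1/2$, and no bootstrap on the energy is required.

Section~\ref{sec:def} defines tilts and regular points. Section~\ref{sec:prelim} rules out overcrowding and holes near a regular point, by moving one particle at a time. The use of Lagrange polynomials for $\beta$-ensembles comes from \cite{Ame,AR}, and our overcrowding lemma is a variant, for rough potentials, of the isotropic averaging of Thoma \cite{Tho1}. Peak polynomials are obtained from the Ohsawa--Takegoshi theorem, as is customary for Bergman kernels (see e.g.\ \cite{Ber}). In Section~\ref{sec:comp} we exchange the content of a square with that of an independent quadratic gas. The repair along the boundary of the square is a form of the screening procedure of \cite{LS,Leb,AS}. The theorems are proved in Section~\ref{sec:concl}, and two lemmas are postponed to Section~\ref{sec:add}.

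\section{Notations, assumptions and main definitions}\label{sec:def}
\subsection{Assumption on the potential}
\begin{assumption}\label{ass}
The function $V:\C\to(-\infty,+\infty]$ is lower semi-continuous, $\frac12V(z)-\log|z|\to+\infty$ as $|z|\to\infty$, and $0<Z_{N,\beta}<\infty$ for all large $N$.
\end{assumption}
In particular $\{V<\infty\}$ has positive area, hence positive capacity, and $\mueq$ has finite logarithmic energy. Let
\[
\phi(z)=\int\log|z-t|\,d\mu(t),\qquad W(z)=\tfrac N2V(z/\sqrt N)+c_N,\qquad d\lambda=e^{-\beta W}dz .
\]
By Frostman's conditions \cite[Theorem I.1.3]{ST}, the constant $c_N$ can be chosen so that
\begin{equation}\label{frost}
W\ge\phi\ \text{ a.e. in }\C,\qquad W\le\phi\ \text{ everywhere on }\Sigma'.
\end{equation}
The law $\PP$ is proportional to $|\Van(X)|^\beta d\lambda^{\otimes N}$, where $\Van$ is the Vandermonde determinant.

\subsection{Averages and maximal functions}
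We write $\jap z=(1+|z|^2)^{1/2}$ and $u^*(z)=\fint_{D(z,1)}u$. Let $\gamma_r(z)=\int_{|z|}^r(1-s^2/r^2)\frac{ds}s$ for $|z|<r$ and $\gamma_r(z)=0$ otherwise, so that $0\le\gamma_r(z)\le\log_+(r/|z|)$. If $u$ is subharmonic near $\bar D(z,r)$ and $\Delta u=2\pi\tau$, Jensen's formula reads
\begin{equation}\label{jensen}
\fint_{D(z,r)}u-u(z)=\gamma_r*\tau(z)=\int_0^r\tau(\bar D(z,s))\Big(1-\frac{s^2}{r^2}\Big)\frac{ds}s .
\end{equation}
For a finite measure $\tau$ of mass $\|\tau\|$, let $\Max\tau(z)=\sup_{r>0}r^{-2}\tau(D(z,r))$. We use the maximal inequalities of Hardy--Littlewood and Besicovitch \cite[Theorem 2.19]{Mat}: for every finite measure $\nu$ and every $t>0$,
\begin{equation}\label{maxi}
|\{\Max\tau>t\}|\le\frac{C\|\tau\|}t,\qquad
\nu\big\{z:\tau(\bar D(z,s))>t\,\nu(\bar D(z,s))\text{ for some }s\big\}\le\frac{C\|\tau\|}t .
\end{equation}

\subsection{Tilts}
A \emph{$K$-tilt} is a measurable function $F$ on finite configurations such that
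\[
|F(X+\delta_z)-F(X)|\le K\quad\text{for all }X\text{ and }z.
\]
It is \emph{carried by} a set $U$ if $F(X)=F(X\cap U)$. We let $\PP^F$ be the probability measure proportional to $e^F\PP$, and $\E^F$ its expectation.

Let $\Pol$ be the set of nonzero polynomials of degree less than $N$, and let $p_j(z)=\prod_{i\ne j}(z-x_i)$. A \emph{weight} is a measurable function $\omega:\C\to[0,1]$ with $\int\omega\,d\lambda>0$. We set
\[
\|p\|_\omega=\Big(\int|p|^\beta\omega\,d\lambda\Big)^{1/\beta},\qquad S_\omega=\sum_j\omega(x_j).
\]

Unless otherwise stated, constants $C,c>0$ may depend on $\beta,m,V,z_0$ and $K$. They never depend on $N$, on the tilt, on the point under consideration, or on the length $L$ of Section~\ref{sec:comp}. We always take $N$ large enough.

\subsection{Regular points}
We treat three cases together:
\begin{enumerate}[label=(\Alph*)]
\item the setting of Theorem~\ref{th2} with $\beta\le2$;
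\item the setting of Theorem~\ref{th2} with $V$ of class $C^{1,1}$ near $\Sigma$;
\item the setting of Theorem~\ref{th1}.
\end{enumerate}
Fix $k=30+29/\beta$ and $b=\max(\beta,2)$.

\paragraph{Cases (A) and (B).}
Let $r_0=\max(3,\sqrt{k/m})$. A point $y$ is \emph{regular} if $D(y,r_0)\subset\Sigma'$ and $|\mu-m|(D(y,r))\le mr^2$ for all $r\le r_0$.

In case (B), \eqref{frost} and \eqref{jensen} give $\gamma_r*\mu(z)\le\fint_{D(z,r)}W-W(z)\le Cr^2$ for $z\in\Sigma'$ and $r\le1$. Hence $\mu$ has a density bounded by $C$.

\paragraph{Case (C).}
Let $\eps_0>0$ be a small constant, depending only on $\beta$ and $m$. Fix $\delta>0$ such that $|\mueq-m|(D(z_0,r))\le\eps_0r^2$ for all $r\le4\delta$. If the density is continuous at $z_0$, we also require that it be within $\eps_0/\pi$ of $m$ on $D(z_0,4\delta)$. Set $\rho=\delta\sqrt N$.

Since $\mueq$ has finite energy, there is $\eta>0$ for which the closed set
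\[
E=\Big\{z:\int\log_+\frac\eta{|z-t|}\,d\mueq(t)\le\eps_0\delta^2\Big\}
\]
satisfies $\mueq(E^c)\le\eps_0\delta^2$. If $\tilde z$ is a point of $E$ closest to $z$, then $|\tilde z-t|\le2|z-t|$ for all $t\in E$. Therefore $\int_E\log_+\frac\eta{2|z-t|}d\mueq(t)\le\eps_0\delta^2$ for \emph{every} $z\in\C$.

Let $\sigma$ be the measure equal to $|\mu-m|$ in $D(z_0',4\rho)$, and to $\mu\1_{\sqrt NE^c}$ outside this disk. Then $\|\sigma\|\le17\eps_0\rho^2$, and $\sigma(D(z_0',r))\le2\eps_0r^2$ for all $r>0$. By the choice of $E$, for large $N$,
\begin{equation}\label{far}
\phi^*-\phi=\gamma_1*\mu\le C+\gamma_1*\sigma+\eps_0\rho^2\,\1_{D(z_0',3\rho)^c}.
\end{equation}
A point $y$ is \emph{regular} if $|y-z_0'|\le\rho$ and $\Max\sigma(y)\le8\eps_0$.

\medskip
In all cases we let $\Reg$ be the set of regular points and $U_N=\{z:\operatorname{dist}(z,\Reg)<1\}$. By \eqref{jensen},
\begin{equation}\label{star}
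\phi^*(y)-\phi(y)\le C\qquad\text{for }y\in\Reg .
\end{equation}

\begin{lem}\label{lem:most}
In the three cases, \eqref{flat} holds and $|\Lambda_N\setminus\Reg|=o(|\Lambda_N|)$.
\end{lem}
\begin{proof}
In cases (A) and (B), apply \eqref{maxi} to $|\mu-m|\1_{\Lambda_N}$ and use the van Hove property.

In case (C), suppose first that $\liminf|\Lambda_N|/r_N^2>0$. Then $\sigma(D(z_0',2r_N))=o(|\Lambda_N|)$, which gives \eqref{flat}. For $y\in\Lambda_N$ and $r\ge r_N$ we have $\sigma(D(y,r))\le\sigma(D(z_0',2r))\le8\eps_0r^2$. The radii $r<r_N$ are handled by \eqref{maxi}, applied to $\sigma\1_{D(z_0',2r_N)}$. If instead the density is continuous at $z_0$, then \eqref{flat} is clear and every point of $D(z_0',\rho)$ is regular.
\end{proof}

\section{Preliminary estimates on the particles}\label{sec:prelim}
In this section $F$ is a $K$-tilt.

\subsection{Moving one particle}
\begin{lem}\label{lem:move}
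For every weight $\omega$ and every measurable $h\ge0$,
\[
\E^F\#\big\{j:|p_j(x_j)|\le h(x_j)\|p_j\|_\omega\big\}\le e^{2K}\,\E^F[S_\omega]\int h^\beta d\lambda .
\]
\end{lem}
\begin{proof}
Given the other particles, $x_j$ has law $Z^{-1}|p_j|^\beta e^f d\lambda$ for some function $f$ with $|f|\le K$. The conditional probability of the event for the index $j$ is at most $e^KZ^{-1}\|p_j\|_\omega^\beta\int h^\beta d\lambda$. The conditional mean of $\omega(x_j)$ is at least $e^{-K}Z^{-1}\|p_j\|^\beta_\omega$. Compare the two, take expectations, and sum over $j$.
\end{proof}

\subsection{Overcrowding estimates}
A rough potential may have deep wells which trap particles. The next lemma shows that the number of trapped particles is controlled by the mass of the Laplacian.

\begin{lem}\label{lem:crowd}
Let $B=D(y,r)$. Let $\psi$ be subharmonic in $D(y,5r)$, with $\tau=\Delta\psi/2\pi$ finite and $\psi\le W$ a.e.\ in $B$. Suppose that, for some weight $\omega$ and some $A\ge0$,
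\[
\fint_{D(z,4r)}(\log|p|-\psi)\le\log\|p\|_\omega+A\qquad\text{for all }z\in B,\ p\in\Pol .
\]
There is $C=C(\beta,K)$ such that, for all $T\ge C(1+A+\|\tau\|)$,
\[
\E^F[X(B)]\le T+Cr^2e^{-\beta T/16}\,\E^F[S_\omega].
\]
\end{lem}
\begin{proof}
Let $\nu=X\cap B$, $n=X(B)$ and $\theta=\min(1/2,1/\beta)$. Call a particle $x_j\in B$ \emph{free} if $\tau(\bar D(x_j,s))\le\theta\nu(\bar D(x_j,s))$ for all $s>0$. By \eqref{maxi}, if $n>T$ then at least $n/2$ particles are free. For a free particle and $\bar D=\bar D(x_j,s)$ we have
\[
\tau(\bar D)\le\tfrac12\big(\nu(\bar D)-1\big)+\min(\tau(\bar D),\theta).
\]
The polynomial $p_j$ has at least $\nu(\bar D)-1$ zeros in $\bar D$, and $\nu(\bar D)=n$ when $s\ge2r$. Moreover $\int_{2r}^{4r}(1-\frac{s^2}{16r^2})\frac{ds}s>\frac14$. Applying \eqref{jensen} with radius $4r$ to $\log|p_j|$ and to $\psi$, we obtain
\begin{equation}\label{free}
\log|p_j(x_j)|\le\psi(x_j)+\log\|p_j\|_\omega+A-\frac{n-1}8+g(x_j),
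\end{equation}
where
\[
g(z)=\int_0^{4r}\min\big(\tau(\bar D(z,s)),\theta\big)\frac{ds}s\le\frac\theta2+\frac\theta2\log_+\frac{16r^2\Max\tau(z)}\theta .
\]
Since $\beta\theta\le1$, we have $e^{\beta g}\le C(1+r^2\Max\tau)^{1/2}$. The first inequality in \eqref{maxi} then gives $\int_Be^{\beta g}\le Cr^2(1+\|\tau\|)$.

Take $h=\1_B\exp(\psi+g+A-(T-1)/8)$, so that $\int h^\beta d\lambda\le Cr^2e^{-\beta T/16}$. When $n>T$, every free particle is counted in Lemma~\ref{lem:move}, by \eqref{free}. Hence $\E^F[n\1_{n>T}]\le Cr^2e^{-\beta T/16}\E^F[S_\omega]$.
\end{proof}

\begin{lem}\label{lem:dens}
Suppose that $\psi\le W\le\psi+M$ a.e.\ in $D(y,1)$, where $\psi$ is subharmonic and $\Delta\psi$ has mass at most $M$ in this disk. Then $\E^F[X(D(y,1/2))]\le C(\beta,K,M)$.
\end{lem}
\begin{proof}
Let $a(z,r)=\E^F[X(D(z,r))]$. Call $(z,r)$ admissible if $D(z,10r)\subset D(y,1)$, and let $\Theta\le N$ be the supremum of $r\,a(z,r)$ over admissible pairs. For such a pair, Jensen's inequality shows that Lemma~\ref{lem:crowd} applies to $D(z,r)$ with $\omega=\1_{D(z,5r)}$ and $A=C\log(1/r)$. Thus, for every $\kappa>0$,
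\[
a(z,r)\le C_\kappa\log(1/r)+\kappa\,a(z,5r).
\]
The disk $D(z,5r)$ is covered by an absolute number $C_1$ of disks of radius $r/2$ centered in it, and these are admissible. So $\Theta\le C_\kappa+2\kappa C_1\Theta$. Take $\kappa=1/(4C_1)$, and cover $D(y,1/2)$ by admissible disks of radius $1/20$.
\end{proof}

\subsection{Estimates at a regular point}
Set $U'=U_N$ in case (A), and $U'=\C$ in cases (B) and (C).

\begin{prop}\label{prop:reg}
Let $y\in\Reg$.
\begin{enumerate}
\item There is a weight $\omega_y$ with $\E^F[S_{\omega_y}]\le C$ such that $|p(z)|\le Ce^{\phi^*(z)}\|p\|_{\omega_y}$ for all $p\in\Pol$ and $z\in D(y,1)$.
\item We have $\E^F\big[\sum_{x_j\in U'}\jap{x_j-y}^{-3}\big]\le C$.
\end{enumerate}
\end{prop}
\begin{proof}
\step{1}{Cases (A) and (B)}
Within distance $3$ of a regular point we have $W=\phi$ a.e., and $\mu$ has bounded mass. Lemma~\ref{lem:dens} with $\psi=\phi$ gives $\E^F[X(D(z,1/2))]\le C$ for all $z$ within distance $2$ of $\Reg$. Take $\omega_y=\1_{D(y,2)}$. For $z\in D(y,1)$, the sub-mean value property and Jensen's inequality give
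\[
\beta\big(\log|p(z)|-\phi^*(z)\big)\le\fint_{D(z,1)}\beta(\log|p|-\phi)\le\log\|p\|_{\omega_y}^\beta .
\]
This proves item 1, and item 2 in case (A).

In case (B), Lemma~\ref{lem:dens} applies around every $z\in D(y,c\sqrt N)$, with $\psi=W+C(|\cdot-z|^2-1)$. The particles outside this disk contribute $O(N^{-1/2})$ to the sum in item 2.

\step{2}{Case (C): growth of polynomials}
Translate so that $y=0$, and take $\omega=\omega_y=\jap z^{-3}$. Let $p\in\Pol$ with $\|p\|_\omega=1$. Set $v=\log|p|-\phi$ and $a(r)=\fint_{D_r}v_+$. We claim that
\begin{equation}\label{remez}
a(r)\le Cr^2\qquad\text{for }1\le r\le\rho .
\end{equation}
Fix such an $r$. We have $|D_r\setminus\Sigma'|\le\sigma(D_r)/m\le8\eps_0r^2/m$, and $\int_{D_r\cap\Sigma'}e^{\beta v}\le3r^3$ by \eqref{frost}. So, if $\eps_0$ is small and $C$ is large, the set $\{v>Cr^2\}$ occupies a fraction at most $2^{-10}$ of $D_r$.

On the other hand, \eqref{jensen} gives $v\le4a(2r)+\gamma_r*(\mu\1_{D_{2r}})$ in $D_r$. Since $\mu(D_{2r})\le Cr^2$ and $\|\gamma_r\|_{L^2}\le Cr$, it follows that $(\fint_{D_r}v_+^2)^{1/2}\le4a(2r)+Cr^2$. By the Cauchy--Schwarz inequality,
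\begin{equation}\label{iter}
a(r)\le\tfrac18a(2r)+Cr^2 .
\end{equation}
The function $\log|z|$ has bounded mean oscillation, so the BMO norm of $v$ is at most $CN$. Hence $a(2\rho)\le a(\rho)+CN$. As $N=\rho^2/\delta^2$, \eqref{iter} with $r=\rho$ gives $a(\rho)\le C\rho^2$. Iterating \eqref{iter} down the radii $2^{-j}\rho$ proves \eqref{remez}.

In particular, $\log|p(z)|-\phi^*(z)\le4a(2)\le C$ for $z\in D_1$. This is the pointwise bound in item 1.

\step{3}{Case (C): number of points}
Let $\Theta=\sup_{r\ge1}r^{-2}\E^F[X(D_r)]\le N$, so that $\E^F[S_\omega]\le C\Theta$. For $1\le r\le\rho/5$, \eqref{remez} shows that Lemma~\ref{lem:crowd} applies to $D_r$ with $\psi=\phi$, $A=Cr^2$ and $T=tr^2$, for any large constant $t$. For $r\ge\rho/5$ we have $X(D_r)\le N\le Cr^2$. Thus $\Theta\le t+C+Ce^{-\beta t/16}\Theta$, and $\Theta\le C$. This completes the proof of both items.
\end{proof}

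\subsection{Holes}
We use the theorem of Ohsawa and Takegoshi \cite{OT} in the following one-variable form (see also \cite{GZ}). \emph{If $\Psi$ is subharmonic in $\C$ and $\Psi(0)>-\infty$, there is an entire function $f$ with $f(0)=1$ and}
\begin{equation}\label{OT}
\int_\C|f|^2e^{-2\Psi}\jap z^{-4}dz\le Ce^{-2\Psi(0)},
\end{equation}
\emph{where $C$ is an absolute constant.} We also need two lemmas, proved in Section~\ref{sec:add}.

\begin{lem}\label{lem:aux}
For every $y\in\Reg$ there is a subharmonic function $\Psi$ on $\C$ with $\Psi(y)\ge\phi(y)-C$ and
\begin{equation}\label{aux}
\tfrac2b\Psi+\big(1-\tfrac2b\big)\Psi^*\le\phi-k\log\jap{z-y}+C\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{lem}\label{lem:wedge}
Let $0<\beta\le2$ and $\Omega\subset\C$ be a Borel set. Let $p\in L^\beta(\Omega,\lambda)$, and let $\Theta\in L^\beta(\Omega^{n-1},\lambda^{\otimes(n-1)})$ be antisymmetric. Write $\hat y_j$ for $(y_1,\dots,y_n)$ with $y_j$ omitted. Then
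\[
\int_{\Omega^n}\Big|\sum_{j=1}^n(-1)^jp(y_j)\Theta(\hat y_j)\Big|^\beta d\lambda^{\otimes n}\le\sum_{j=1}^n\int_{\Omega^n}|p(y_j)\Theta(\hat y_j)|^\beta d\lambda^{\otimes n}.
\]
\end{lem}

\begin{prop}\label{prop:hole}
If $F$ is carried by $U_N$, then $\PP^F\big(X(D(y,s))=0\big)\le Cs^{-25}$ for all $y\in\Reg$ and $s\ge1$.
\end{prop}
\begin{proof}
Translate so that $y=0$. We may assume that $s$ is large. Let $A=D_s$.

\step{1}{A peak polynomial}
By Lemma~\ref{lem:aux} and \eqref{OT}, there is an entire function $p$ with $p(0)=e^{\phi(0)}$ and $\int|p|^2e^{-2\Psi}\jap z^{-4}\le C$. The sub-mean value property and Jensen's inequality give $|p|\le Ce^{\Psi^*}\jap z^2$. Since $\Psi\le\Psi^*$, \eqref{aux} implies $\Psi\le(N-k)\log|z|+O(1)$ at infinity. Hence $p\in\Pol$.

Bounding $|p|^{b-2}$ pointwise and using \eqref{aux}, we find
\[
\big(|p|e^{-\phi}\jap z^{k-2}\big)^b\le C|p|^2e^{-2\Psi}.
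\]
Integrate against the finite measure $\jap z^{-4}dz$, and use H\"older's inequality ($\beta\le b$) and \eqref{frost}. This gives $\int|p|^\beta\jap z^{\beta(k-2)-4}d\lambda\le C$. By the choice of $k$,
\begin{equation}\label{tail}
\int_{A^c}|p|^\beta\jap z^{3\beta}d\lambda\le Cs^{-25\beta-25}.
\end{equation}
Proposition~\ref{prop:reg} and \eqref{star} give $\int|p|^\beta d\lambda\ge c$. So $\int_A|p|^\beta d\lambda\ge c/2$ for large $s$.

\step{2}{Lagrange interpolation}
Let $X^{j,z}$ be obtained from $X$ by replacing $x_j$ with $z$. The interpolation formula reads
\[
p(z)\Van(X)=\sum_ja_j,\qquad a_j=p(x_j)\Van(X^{j,z}).
\]
Let $T=s^{25}$ and $H=\{X(A)=0,\ \sum_{x_j\in U'}\jap{x_j}^{-3}\le T\}$. On $H$,
\[
\Big|\sum_{x_j\in U'}a_j\Big|^\beta\le\Big(T\max_j\jap{x_j}^3|a_j|\Big)^\beta\le T^\beta\sum_j\jap{x_j}^{3\beta}|a_j|^\beta .
\]
Terms with $x_j\notin U'$ occur only in case (A), where $\beta\le2$. To treat them, fix $z$ and fix the labels and positions of the particles in $U'$. As the remaining particles range over $\Omega=\C\setminus(U'\cup A)$, the function $e^F\1_H$ is constant. Lemma~\ref{lem:wedge} therefore gives
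\[
\int_H\Big|\sum_{x_j\notin U'}a_j\Big|^\beta e^Fd\lambda^{\otimes N}\le\sum_j\int_H|a_j|^\beta e^Fd\lambda^{\otimes N}.
\]
Let $Z^F=\int|\Van|^\beta e^Fd\lambda^{\otimes N}$. Integrating over $z\in A$, we obtain
\begin{align*}
Z^F\,\PP^F(H)\int_A|p|^\beta d\lambda
&\le CT^\beta\sum_j\int_A\int_H\jap{x_j}^{3\beta}|p(x_j)|^\beta|\Van(X^{j,z})|^\beta e^{F(X)}d\lambda^{\otimes N}(X)\,d\lambda(z)\\
&\le CT^\beta e^{2K}Z^F\int_{A^c}\jap t^{3\beta}|p(t)|^\beta d\lambda(t).
\end{align*}
In the last line we used $F(X)\le F(X^{j,z})+2K$, and the fact that the events ``the $j$-th particle is the only one in $A$'' are disjoint. By \eqref{tail}, $\PP^F(H)\le Cs^{-25}$. By Proposition~\ref{prop:reg} and Markov's inequality, the rest of the event $\{X(A)=0\}$ has probability at most $C/T$.
\end{proof}

\section{Comparison with the quadratic gas}\label{sec:comp}
In this section $L$ is a large integer, $s=L^{1/12}$ and $\ell=s^2=L^{1/6}$.

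\subsection{Good centers and tame configurations}
We call $x$ a \emph{good center} if the disk $\mathbb D=D(x,10L)$ satisfies
\[
|\mu-m|(\mathbb D)\le L^{-10},\qquad|\mathbb D\setminus\Reg|\le L^{-10}.
\]
In that case $C(x,L)\subset U_N$. On $\mathbb D$ we define
\[
\phi_0=\phi-\int_{\mathbb D}\log|\cdot-t|\,d(\mu-m)(t).
\]
This function is smooth, $\Delta\phi_0=2\pi m$, and $|\phi^*-\phi_0|\le C$ on $D(x,9L)$. As in \cite{BM}, Jensen's inequality gives
\[
\int_{\mathbb D}e^{L^{10}|\phi-\phi_0|}\le\sup_{t\in\mathbb D}\int_{\mathbb D}e^{|\log|z-t||}dz\le CL^3 .
\]
Since $|\mathbb D\setminus\Sigma'|\le L^{-10}/m$, we deduce from \eqref{frost} that
\begin{equation}\label{exc}
\big|\{z\in\mathbb D:|W-\phi_0|>L^{-2}\}\big|\le CL^{-10},\qquad\int_{\mathbb D}e^{2\beta(\phi_0-W)}\le CL^3 .
\end{equation}

\begin{lem}\label{lem:tame}
Let $x$ be a good center, let $\mathcal B\subset\mathbb D$ satisfy $|\mathcal B|\le CL^{-10}$, and let $F$ be a $K$-tilt carried by $U_N$. For large $L$, with $\PP^F$-probability at least $1/2$ the configuration $X$ is \emph{tame}, in the following sense.
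\begin{enumerate}
\item It has no point in $\mathcal B\cap D(x,8L)$.
\item Let $u_X=\sum_i\log|\cdot-x_i|-\phi_0-c_X$, with the constant $c_X$ chosen so that $u_X$ has mean zero on $D(x,s)$. Then $\fint_{D(z,s)}|u_X|\le Cs^2$ for all $z\in D(x,5L)$.
\end{enumerate}
\end{lem}
\begin{proof}
Cover $D(x,8L)$ by at most $CL^2$ unit disks centered at regular points $y_i$, and let $\omega=\max_i\omega_{y_i}$. By Proposition~\ref{prop:reg}, $\E^F[S_\omega]\le CL^2$ and
\begin{equation}\label{sup}
|p|\le C_1e^{\phi_0}\|p\|_\omega\quad\text{in }D(x,8L),\text{ for all }p\in\Pol .
\end{equation}
Apply Lemma~\ref{lem:move} with $h=C_1e^{\phi_0}\1_{\mathcal B\cap D(x,8L)}$. By \eqref{exc} and the Cauchy--Schwarz inequality, item 1 fails with probability at most $CL^2L^{3/2}L^{-5}$.

Apply it again with $h=e^{\phi_0-s}\1_{D(x,8L)}$. Except with probability $CL^5e^{-\beta s}$, every particle $x_j\in D(x,8L)$ satisfies $|p_j(x_j)|>e^{\phi_0(x_j)-s}\|p_j\|_\omega$. Setting $v_j=\log|p_j|-\phi_0$ and $M_j=\sup_{D(x,8L)}v_j$, we then get from \eqref{sup} that $v_j(x_j)\ge M_j-2s$.

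By Proposition~\ref{prop:hole}, except with probability $CL^2s^{-25}$, every disk $D(y_i,s)$ contains a particle. The three probabilities of failure tend to $0$ as $L\to\infty$, and we assume that none of these failures occurs.

Let $z\in D(x,5L)$, and choose a particle $x_j\in D(z,2s)$. Since $\Delta v_j\ge-2\pi m$,
\[
\fint_{D(x_j,3s)}(M_j-v_j)\le M_j-v_j(x_j)+Cs^2\le Cs^2 .
\]
The integrand is non-negative. Hence the function $v=u_X+c_X=v_j+\log|\cdot-x_j|$ satisfies $\fint_{D(z,s)}|v-M_j|\le Cs^2$. On the other hand, $v\le M_i+\log(16L)$ in $D(x,8L)$, for every particle $x_i$ of this disk. So the numbers $M_j$ obtained from different points $z$ differ by at most $Cs^2$. Item 2 follows.
\end{proof}

\subsection{Exchanging the content of a square}
\begin{prop}\label{prop:comp}
Let $x$ be a good center and $Q=C(x,L)$. Let $\Phi$ and $F$ be $K$-tilts, carried by $Q$ and by $U_N\setminus Q$ respectively. For large $L$,
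\[
\Big|\log\E^F\big[e^\Phi\big]-\log\E_{\mathbb Q_L}\big[e^{\Phi\circ\theta_{-x}}\big]\Big|\le CL^{3/2}.
\]
\end{prop}
\begin{proof}
Translate our gas so that $x=0$, and call it gas 1. Gas 2 is $\mathbb Q_L$. It falls under case (B), and $0$ is a good center for it, because its background equals $m$ on a disk of radius $L^2/\sqrt{\pi m}$. Let $F_1=F$ and $F_2=0$. For $a=1,2$, let $N_a$ be the number of particles, and set
\[
H_a(X)=-\sum_{i<j}\log|x_i-x_j|+\sum_iW_a(x_i),\qquad Z_a(F')=\int_{\#X=N_a}e^{-\beta H_a+F'}dX .
\]
Here $dX=\sum_n\frac1{n!}dx_1\dots dx_n$ is the usual measure on finite configurations. We shall prove that
\begin{equation}\label{swap}
Z_1(F_1+\Phi)\,Z_2(F_2)\le e^{CL^{3/2}}Z_1(F_1)\,Z_2(F_2+\Phi).
\end{equation}
The argument is symmetric in the two gases, so the proposition follows.

Let $\mathcal B$ be the union of the exceptional sets in \eqref{exc} for the two gases. Let $X$ and $Y$ be tame configurations of finite energy, for gas 1 and gas 2 respectively.

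\step{1}{Gluing the configurations}
Let $d(z)=\max(|\Re z|,|\Im z|)-L/2$. Split $X=X_\inn+X_\midd+X_\out$ according to whether $d<-2\ell$, $|d|\le2\ell$ or $d>2\ell$, and split $Y$ in the same way. Let $\mathcal A=\{|d|\le3\ell\}$. Let $\chi$ be the rescaling to $D_\ell$ of a fixed smooth radial probability density, positive in $D_1$ and zero outside. Put $\bar u_X=u_X*\chi$. By tameness, in $D_{4L}$,
\begin{equation}\label{ubar}
|\nabla^j\bar u_X|\le C\ell^{1-j}\quad(j=0,1,2),\qquad\Delta\bar u_X=2\pi(X*\chi-m).
\end{equation}
In particular, $X$ has at most $C\ell^2$ points in each disk of radius $\ell$ centered in $D_{3L}$. The same facts hold for $Y$.

Let $\eta$ be a smooth cutoff equal to $1$ on $\{d\le-\ell\}$ and to $0$ on $\{d\ge\ell\}$, with $|\nabla^j\eta|\le C\ell^{-j}$. Define
\[
g=\eta(\bar u_Y-\bar u_X),\qquad\varrho=X*\chi+\tfrac1{2\pi}\Delta g,\qquad\tau=\varrho-(Y_\inn+X_\out)*\chi .
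\]
By \eqref{ubar}, $\varrho=m+O(1/\ell)$ in $D_{4L}$. The function $\tau$ equals $(Y-Y_\inn)*\chi$ on $\{d<-\ell\}$, equals $\varrho$ on $\{|d|\le\ell\}$, and equals $(X-X_\out)*\chi$ on $\{d>\ell\}$. So $0\le\tau\le2m$, and $\tau$ is supported in $\mathcal A$. Its mass is the positive integer $n=N_1-\#Y_\inn-\#X_\out$, and $n\le CL\ell$.

Let $\Xi$ consist of $n$ independent points of law $\tau/n$, and set
\[
X'=Y_\inn+\Xi+X_\out .
\]
Define $Y'=X_\inn+\Xi'+Y_\out$ in the same way, with the roles of the gases exchanged and $\Xi'$ independent of $\Xi$. Then $\#X'=N_1$ and $\#Y'=N_2$. We write $\mathbf E$ for the expectation over $(\Xi,\Xi')$.

\step{2}{The change of energy}
Let $\mathcal E(\xi)=\iint-\log|z-t|\,d\xi(z)d\xi(t)$ and $\kappa=\log|\cdot|*\chi*\chi-\log|\cdot|$. The function $\kappa$ is non-negative, it vanishes outside $D_{2\ell}$, and $\int\kappa\le C\ell^2$. With $\mathcal K(X)=\sum_{i<j}\kappa(x_i-x_j)$,
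\[
-\sum_{i<j}\log|x_i-x_j|=\mathcal K(X)+\tfrac12\mathcal E(X*\chi)-\tfrac12\#X\,\mathcal E(\chi).
\]
The measure $\xi=(X'-X)*\chi$ has total mass $0$ and total variation at most $CL^2$, and it is supported in $D_L$. The function $\phi_0*\chi-\phi_0$ is constant there. If $\Xi$ avoids $\mathcal B$, replacing $W_1$ by $\phi_0$ at the points of $X'-X$ costs $O(1)$. Finally, $\mathcal K(X)\ge\mathcal K(X_\inn)+\mathcal K(X_\out)$, and $Y_\inn$ does not interact with $X_\out$ through $\kappa$. Hence, when $\Xi$ avoids $\mathcal B$,
\begin{equation}\label{change}
H_1(X')-H_1(X)\le\mathcal K(Y_\inn)-\mathcal K(X_\inn)+\mathcal D_1+C,\qquad \mathcal D_1=\Upsilon-\int\bar u_X\,\xi+\tfrac12\mathcal E(\xi).
\end{equation}
Here $\Upsilon\ge0$ is the sum of $\kappa$ over the pairs of $X'$ that contain a point of $\Xi$. Since $\mathcal E(\xi)\ge0$, we always have $\mathcal D_1\ge-CL^3$.

We now estimate $\mathbf E\mathcal D_1$. At most $CL\ell$ points lie within distance $2\ell$ of $\mathcal A$, and each has mean interaction at most $2m\int\kappa$ with $\Xi$. So $\mathbf E\Upsilon\le CL\ell^3$. By independence,
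\[
\mathbf E\,\mathcal E(\xi)-\mathcal E(\mathbf E\xi)=n\big(\mathcal E(\chi)-\mathcal E(\tau*\chi/n)\big)\le Cn\log L .
\]
Next, $\mathbf E\xi=\frac1{2\pi}\Delta g+\tau*\chi-\tau=\frac1{2\pi}\Delta g_1$, where
\[
g_1=g+\tau*\big(\log|\cdot|*\chi-\log|\cdot|\big).
\]
The kernel in parentheses vanishes outside $D_\ell$, and its gradient has $L^1$ norm $C\ell$. Thus $g_1$ vanishes on $\{d>4\ell\}$, equals $\bar u_Y-\bar u_X$ on $\{d<-4\ell\}$, and satisfies $|\nabla g_1|\le C\ell$. Integrating by parts,
\begin{align*}
-\int\bar u_X\,\mathbf E\xi+\tfrac12\mathcal E(\mathbf E\xi)&=\frac1{4\pi}\int\big(|\nabla(\bar u_X+g_1)|^2-|\nabla\bar u_X|^2\big)\\
&=\frac1{4\pi}\int_{\{d<-4\ell\}}\big(|\nabla\bar u_Y|^2-|\nabla\bar u_X|^2\big)+O(L\ell^3).
\end{align*}

Let $\mathcal D_2$ be the corresponding quantity for $Y'$. When the estimates for $X'$ and $Y'$ are added, the integrals over $\{d<-4\ell\}$ cancel, and so do the terms $\mathcal K(X_\inn)$ and $\mathcal K(Y_\inn)$ in \eqref{change}. In particular $\mathbf E[\mathcal D_1+\mathcal D_2]\le CL\ell^3=CL^{3/2}$.

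The event that $\Xi$ and $\Xi'$ avoid $\mathcal B$ has probability at least $1-CL^{-10}$. Since $\mathcal D_1+\mathcal D_2\ge-CL^3$, the conditional mean of $\mathcal D_1+\mathcal D_2$ on this event is also at most $CL^{3/2}$. Jensen's inequality on this event gives
\begin{equation}\label{energy}
e^{-\beta H_1(X)-\beta H_2(Y)}\le e^{CL^{3/2}}\,\mathbf E\big[e^{-\beta H_1(X')-\beta H_2(Y')}\big].
\end{equation}

\step{3}{Volume considerations}
Outside $Q$, the configuration $X'$ differs from $X$ by $O(L\ell)$ points, and likewise $Y'$ from $Y$. Inside $Q$, $Y'$ differs from $X$ by $O(L\ell)$ points. Hence
\[
F_1(X)+\Phi(X)+F_2(Y)\le F_1(X')+F_2(Y')+\Phi(Y')+CL\ell .
\]
The law of $\Xi$ has density at most $(2m)^n\le e^{CL\ell}$ with respect to $d\Xi$, and the same holds for $\Xi'$. Let $G_1=e^{-\beta H_1+F_1}$ on configurations with $N_1$ points, of which at most $CL\ell$ lie in $\mathcal A$, and let $G_1=0$ otherwise. Define $G_2$ in the same way from $N_2$ and $e^{-\beta H_2+F_2+\Phi}$. Then \eqref{energy} gives
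\begin{multline*}
e^{-\beta H_1(X)+F_1(X)+\Phi(X)}\,e^{-\beta H_2(Y)+F_2(Y)}\\
\le e^{CL^{3/2}}\iint_{\Xi,\Xi'\subset\mathcal A}G_1(Y_\inn+\Xi+X_\out)\,G_2(X_\inn+\Xi'+Y_\out)\,d\Xi\,d\Xi' .
\end{multline*}
Integrate over tame $X$ and $Y$. Since $F_1+\Phi$ is a $K$-tilt carried by $U_N$, Lemma~\ref{lem:tame} shows that the left-hand side gives at least $\frac14Z_1(F_1+\Phi)Z_2(F_2)$.

On the right-hand side, drop the tameness conditions and write $dX=dX_\inn\,dX_\midd\,dX_\out$, and similarly for $Y$. The integrand does not depend on $X_\midd$ or $Y_\midd$, so these variables contribute a factor $e^{2|\{|d|\le2\ell\}|}\le e^{CL\ell}$. Moreover,
\[
\iiint G_1(Y_\inn+\Xi+X_\out)\,dY_\inn\,d\Xi\,dX_\out\le\int2^{X'(\mathcal A)}G_1(X')\,dX'\le e^{CL\ell}Z_1(F_1),
\]
and the same bound holds for $G_2$ with $Z_2(F_2+\Phi)$. This proves \eqref{swap}.
\end{proof}

\section{Conclusion}\label{sec:concl}
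\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
Call a function on $\config$ \emph{local} if it is bounded, continuous, and depends only on the points in some fixed disk. Integrals of local functions generate the topology of $\probas(\config)$, since convergence in law is characterized by Laplace functionals \cite{Kal}. Fix a finite vector $f$ of local functions, and let
\[
a_N=\int f\,di_{\Lambda_N}(X),\qquad J_f(a)=\inf\Big\{J_m(P):\int f\,dP=a\Big\}.
\]
The function $J_f$ is a convex good rate function.

\step{1}{Factorization}
Fix a large $L$. Let $Q_1,\dots,Q_n$ be the squares $C(x,L)$ such that $x\in L\mathbb Z^2$ is a good center and $D(x,10L)\subset\Lambda_N$. Lemma~\ref{lem:most}, Markov's inequality and the van Hove property give $nL^2\sim|\Lambda_N|$ as $N\to\infty$. With $a_{N,i}=\int f\,di_{Q_i}(X)$, we therefore have, uniformly over configurations,
\begin{equation}\label{blocks}
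\Big|a_N-\frac1n\sum_ia_{N,i}\Big|\le\frac{C_f}L+o(1).
\end{equation}

Let $G$ be a Lipschitz function and $\Phi_i=L^2G(a_{N,i})$. Since $f$ is local, $\Phi_i$ is a $K$-tilt carried by $Q_i$, where $K$ depends on $f$ and $G$ but not on $L$. The squares are disjoint, so $F_i=\Phi_1+\dots+\Phi_{i-1}$ is a $K$-tilt carried by $U_N\setminus Q_i$. We have
\[
\E\big[e^{\sum_i\Phi_i}\big]=\prod_{i=1}^n\E^{F_i}\big[e^{\Phi_i}\big].
\]
Proposition~\ref{prop:comp} compares each factor with the same quantity for $\mathbb Q_L$. By Proposition~\ref{prop:ref} and Varadhan's lemma, the logarithm of that quantity is $L^2(\sup(G-J_f)+o(1))$ as $L\to\infty$. Consequently,
\begin{equation}\label{pressure}
\lim_{L\to\infty}\limsup_{N\to\infty}\Big|\frac1{|\Lambda_N|}\log\E\big[e^{\sum_i\Phi_i}\big]-\sup(G-J_f)\Big|=0 .
\end{equation}

\step{2}{Upper bound for $a_N$}
Take $G(a)=t\cdot a$. By \eqref{blocks} and \eqref{pressure},
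\[
\lim_{N\to\infty}\frac1{|\Lambda_N|}\log\E\big[e^{|\Lambda_N|\,t\cdot a_N}\big]=\sup_a\big(t\cdot a-J_f(a)\big).
\]
Since $J_f$ is convex and lower semi-continuous, it is the Legendre transform of the right-hand side. The upper bound of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation upper bound for $a_N$ with rate $J_f$.

\step{3}{Lower bound for $a_N$}
Let $J_f(a_0)<\infty$ and $\eps>0$. Take $G(a)=-M|a-a_0|$ with $M\eps>J_f(a_0)$. This function is concave, so \eqref{blocks} and \eqref{pressure} give
\[
\liminf_{N\to\infty}\frac1{|\Lambda_N|}\log\E\big[e^{-M|\Lambda_N||a_N-a_0|}\big]\ge-J_f(a_0).
\]
The expectation is at most $\PP(|a_N-a_0|<\eps)+e^{-M\eps|\Lambda_N|}$. Hence
\[
\liminf_{N\to\infty}\frac1{|\Lambda_N|}\log\PP(|a_N-a_0|<\eps)\ge-J_f(a_0).
\]

\step{4}{Conclusion}
The sets $\{P':|\int f\,dP'-\int f\,dP|<\eps\}$ form a base of neighborhoods of $P$, and $J_f(\int f\,dP)\le J_m(P)$. So Step 3 gives the lower bound on $\probas(\config)$.

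For the upper bound, let $\mathcal C$ be closed and $t<\inf_{\mathcal C}J_m$. Cover the compact set $\{J_m\le t\}$ by finitely many basic neighborhoods disjoint from $\mathcal C$, and gather the functions that define them into one vector $f$. We obtain an open set $O$ whose preimage under $P\mapsto\int f\,dP$ contains $\{J_m\le t\}$ and avoids $\mathcal C$. Since $J_f\ge t$ outside $O$, Step 2 gives
\[
\limsup_{N\to\infty}\frac1{|\Lambda_N|}\log\PP(i_{\Lambda_N}\in\mathcal C)\le\limsup_{N\to\infty}\frac1{|\Lambda_N|}\log\PP(a_N\notin O)\le-t .
\]
This proves Theorems~\ref{th1} and~\ref{th2}.\qed

\subsection{Proof of Theorem \ref{th3}}
A very narrow well of charge $\alpha>2/\beta$ can trap a whole particle. When $\beta>2$ we may take $\alpha<1$, and a ring of such wells then repels the other particles. In this proof we use the original coordinates. Fix $2/\beta<\alpha<\alpha'<1$.

\step{1}{The potential}
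The disks $B_i=D(2^{-i},2^{-i-3})$, $i\ge1$, are disjoint. We choose increasing integers $N_i\ge2^i$, with $N_i$ large enough in terms of $i$. For $N=N_i$, set
\[
n=\lfloor\sqrt N\rfloor,\qquad r=N^{-1/4},\qquad\eta=\exp(-N^{7/8}),\qquad I_i=D(2^{-i},N^{-1/2}\log N).
\]
Let $\mu_i$ be the sum of Lebesgue measure on $I_i$ and of $n$ \emph{wells}. Each well is a mass $\alpha/N$ spread uniformly on a disk $D(w,\eta)$, and the centers $w$ are equally spaced on $\partial D(2^{-i},r)$. Complete $\sum_i\mu_i$ to a probability measure $\mueq$ by adding Lebesgue measure on a disk centered at $3$.

The logarithmic potential of $\mu_i$ is continuous and is $O(N_i^{-1/8})$ on compact sets. So $\varphi=\log|\cdot|*\mueq$ is continuous. The potential $V=2\varphi+(|z|-5)_+^2$ satisfies Assumption~\ref{ass}, and its equilibrium measure is $\mueq$ by Frostman's characterization. We take $\Lambda_N=\sqrt NI_i$ if $N=N_i$, and $\Lambda_N=D(3\sqrt N,\log N)$ for the other values of $N$.

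\step{2}{Every particle of $I_i$ gains by moving}
Let $N=N_i$, $x_j\in I_i$ and $v_j=\log|p_j|-N\varphi$. We claim that
\begin{equation}\label{gain}
\log\int_{B_i}e^{\beta v_j}\ge\beta v_j(x_j)+\beta N^{1/3}.
\end{equation}
Below, constants may depend on $i$, and $o(1)$ refers to the limit $N_i\to\infty$ with $i$ fixed. The measures $\mu_{i'}$ with $i'\ne i$ enter only through the fact that they live outside $B_i$ and have total mass at most $1$. Let $R=2^{-i-4}$ and $T=\sum_{l\ne j}\gamma_R(x_j-x_l)$. Then $D(x_j,R)\subset B_i$, and
\[
N\gamma_R*\mueq(x_j)=\Big(\frac\alpha4+o(1)\Big)n\log N .
\]

If $T\ge\frac{\alpha'}4n\log N$, then \eqref{jensen} gives $\fint_{D(x_j,R)}v_j\ge v_j(x_j)+cn\log N$. Jensen's inequality yields \eqref{gain}.

Suppose now that $T<\frac{\alpha'}4n\log N$. Then there are fewer than $n$ other particles in $D(x_j,2r)$, and at most $Cn\log N$ particles in $D(x_j,R/2)$. The $n$ disks $D(w,r/n)$ are disjoint and contained in $D(x_j,2r)$, so one of them contains no particle. Let $z$ belong to the corresponding well $D(w,\eta)$. When the $j$-th particle moves from $x_j$ to $z$, each particle of $D(x_j,R/2)$ lowers $\log|p_j|$ by at most $C\log N$, and each other particle lowers it by at most $Cr$. The same splitting applies to $N\varphi$, except for the contribution of the well at $w$. We obtain
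\[
\log|p_j(z)|\ge\log|p_j(x_j)|-CN^{3/4},\qquad N\varphi(z)\le N\varphi(x_j)-\alpha N^{7/8}+CN^{3/4}.
\]
Integrating over $D(w,\eta)$ gives $\log\int_{B_i}e^{\beta v_j}\ge\beta v_j(x_j)+(\beta\alpha-2)N^{7/8}-CN^{3/4}$. This proves \eqref{gain}.

\step{3}{Conclusion}
Lemma~\ref{lem:move} holds equally in the original coordinates, with $d\lambda=e^{-\beta NV/2}dz$. Apply it with $F=0$, $\omega=\1_{B_i}$ and $h=\1_{I_i}\exp(N\varphi-N^{1/3})$. By \eqref{gain}, every particle of $I_i$ is counted. So the expected number of particles in $I_i$ is at most $Ne^{-\beta N^{1/3}}$.

Along the sequence $N_i$, the empirical field is therefore equal to $\delta_\emptyset$ with probability tending to $1$. Since $J_1(\delta_\emptyset)=+\infty$, the large deviation upper bound fails.\qed

\section{Additional proofs}\label{sec:add}
\subsection{Proof of Lemma \ref{lem:aux}}
Translate so that $y=0$.

\step{1}{Cases (A) and (B)}
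The measure $\min(\mu,m)$ gives mass at least $(\pi-1)mr_0^2\ge k$ to $D_{r_0}$. Choose $\tau\le\min(\mu,m)\1_{D_{r_0}}$ of mass $k$, and let $\Psi=\phi-\log|\cdot|*\tau$. This function is subharmonic, and $|\Psi-\phi+k\log\jap z|\le C$. This is enough when $b=2$. In case (B), $\mu$ has bounded density, so $\Psi^*-\Psi\le\gamma_1*\mu\le C$, and \eqref{aux} holds for every $b$.

\step{2}{Case (C): a corrector}
The idea is to add a multiple of $\sigma$ to $\mu$, and to pay for it with part of the uniform background. In this step and the next, a constant written in front of $\eps_0$ is absolute. We have
\begin{equation}\label{sig}
\sigma(D_r)\le C\eps_0\min(r,\rho)^2\quad\text{for all }r>0,\qquad\mu+\sigma\ge m\quad\text{on }D_{3\rho}.
\end{equation}
Let $q(z)=|z|^2$ for $|z|\le\rho$, and $q(z)=\rho^2(1+2\log(|z|/\rho))$ otherwise. Then $\Delta q=4\cdot\1_{D_\rho}$ and $q\le q^*\le q+1$.

For $t\ne0$ let $\hat t=\min(|t|,\rho)$. Choose smooth radial cutoffs $0\le\vartheta_t\le1$, measurable in $t$, with $|\nabla^j\vartheta_t|\le C\hat t^{-j}$ for $j=1,2$, such that:
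\begin{itemize}
\item $\vartheta_t=0$ for $|z|\le\hat t/4$;
\item if $|t|<\rho$, then $\vartheta_t=1$ for $|t|/2\le|z|\le3|t|/2$, and $\vartheta_t=0$ for $|z|\ge2|t|$;
\item if $|t|\ge\rho$, then $\vartheta_t=1$ for $|z|\ge\rho/2$.
\end{itemize}
Define
\[
\Gamma(z)=\int\vartheta_t(z)\log|1-z/t|\,d\sigma(t).
\]
On the support of $\nabla\vartheta_t$ we have $1/2\le|1-z/t|\le3$. So the Laplacian in $z$ of the integrand is $2\pi\delta_t$, plus a function bounded by $C\hat t^{-2}\1_{\{\hat t/4\le|z|\le2\hat t\}}$. By \eqref{sig},
\begin{equation}\label{G1}
\Delta\Gamma\ge2\pi\sigma-C\eps_0\1_{D_{2\rho}}.
\end{equation}

Next, we claim that
\[
\vartheta_t(z)\log|1-z/t|+\gamma_1(z-t)\le\vartheta_t(z)\log(1+|z|/|t|)+\log_+(2/|t|).
\]
If $|z-t|\ge\min(1,|t|/2)$, then $\gamma_1(z-t)\le\log_+(2/|t|)$ and the claim is clear. Otherwise $\vartheta_t(z)=1$, and the left-hand side is at most $-\log|t|$.

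We integrate this inequality against $\sigma$. For $|t|<\rho$, $\vartheta_t(z)\ne0$ forces $|z|/2\le|t|\le4|z|$. For $|t|\ge\rho$, it forces $|z|\ge\rho/4$. So \eqref{sig} gives
\begin{equation}\label{G2}
\Gamma+\gamma_1*\sigma\le C\eps_0\,q+C\eps_0 .
\end{equation}
Finally, for small $r$ only the points $|t|\le4r$ contribute to $\Gamma$ on $D_r$, and $\fint_{D_r}|\Gamma|\le C\sigma(D_{4r})$. This tends to $0$ with $r$.

\step{3}{Case (C): conclusion}
Let
\[
\Psi=\phi+\frac b2\Gamma-\frac m2q .
\]
By \eqref{sig} and \eqref{G1}, $\Delta\Psi\ge2\pi(\mu+\sigma)-Cb\eps_0\1_{D_{2\rho}}-2m\1_{D_\rho}\ge0$ if $\eps_0$ is small. We replace $\Psi$ by its subharmonic representative. Its value at $0$ is the limit of its averages on small disks, which is $\phi(0)$.

The last term of \eqref{far} vanishes on $D_\rho$, so $\phi^*-\phi\le C+\gamma_1*\sigma+\eps_0q$. Together with \eqref{G2}, this gives, for small $\eps_0$,
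\begin{align*}
\tfrac2b\Psi+\big(1-\tfrac2b\big)\Psi^*&\le\phi+\big(1-\tfrac2b\big)(\phi^*-\phi)+\Gamma+\big(\tfrac b2-1\big)\Gamma^*-\tfrac m2q\\
&\le\phi+C+\big(Cb\eps_0-\tfrac m2\big)q\ \le\ \phi+C-\tfrac m4q .
\end{align*}
As soon as $m\rho^2\ge2k$, we have $\frac m4q\ge k\log\jap z-C$. This proves \eqref{aux}.\qed

\subsection{Proof of Lemma \ref{lem:wedge}}
The right-hand side equals $n\|p\|_\beta^\beta\|\Theta\|_\beta^\beta$. For $\beta\le1$ the inequality follows from the subadditivity of $t\mapsto t^\beta$. For $\beta=2$, expand the square. By antisymmetry, each cross term equals
\[
-\int_{\Omega^{n-2}}\Big|\int_\Omega\overline{p(y)}\,\Theta(y,y')\,d\lambda(y)\Big|^2d\lambda^{\otimes(n-2)}(y')\le0 .
\]

Antisymmetrization is a contraction of $L^1$ and of $L^2$. So the bilinear map which sends $(p,\Theta)$ to the alternating sum built from $p$ and the antisymmetrization of $\Theta$ has norm at most $n$ from $L^1\times L^1$ to $L^1$, and at most $n^{1/2}$ from $L^2\times L^2$ to $L^2$. By the bilinear Riesz--Thorin theorem, its norm from $L^\beta\times L^\beta$ to $L^\beta$ is at most $n^{1/\beta}$ for $1<\beta<2$.\qed

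\begin{thebibliography}{BBNY17}
\small
\bibitem[Ame18]{Ame} Y.~Ameur. Repulsion in low temperature $\beta$-ensembles. \emph{Comm. Math. Phys.} 359 (2018). arXiv:1701.04796.
\bibitem[AR23]{AR} Y.~Ameur and J.~L.~Romero. The planar low temperature Coulomb gas: separation and equidistribution. \emph{Rev. Mat. Iberoam.} 39 (2023). arXiv:2010.10179.
\bibitem[AS21]{AS} S.~Armstrong and S.~Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} 49 (2021). arXiv:1906.09848.
\bibitem[BBNY17]{BBNY} R.~Bauerschmidt, P.~Bourgade, M.~Nikula and H.-T.~Yau. Local density for two-dimensional one-component plasma. \emph{Comm. Math. Phys.} 356 (2017).
\bibitem[Ber09]{Ber} R.~Berman. Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$. \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem[BM91]{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations} 16 (1991).
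\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem[GZ15]{GZ} Q.~Guan and X.~Zhou. A solution of an $L^2$ extension problem with an optimal estimate and applications. \emph{Ann. of Math.} 181 (2015), 1139--1208.
\bibitem[Kal17]{Kal} O.~Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.
\bibitem[Leb17]{Leb} T.~Lebl\'e. Local microscopic behavior for 2D Coulomb gases. \emph{Probab. Theory Related Fields} 169 (2017). arXiv:1510.01506.
\bibitem[LS17]{LS} T.~Lebl\'e and S.~Serfaty. Large deviation principle for empirical fields of log and Riesz gases. \emph{Invent. Math.} 210 (2017). arXiv:1502.02970.
\bibitem[Mat95]{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem[OT87]{OT} T.~Ohsawa and K.~Takegoshi. On the extension of $L^2$ holomorphic functions. \emph{Math. Z.} 195 (1987), 197--204.
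\bibitem[ST97]{ST} E.~B.~Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem[Tho24]{Tho1} E.~Thoma. Overcrowding and separation estimates for the Coulomb gas. \emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2210.05902.
\bibitem[Tho25]{Tho2} E.~Thoma. A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits. arXiv:2501.02733.
\bibitem[Tot00]{Tot} V.~Totik. Asymptotics for Christoffel functions for general measures on the real line. \emph{J. Anal. Math.} 81 (2000).
\end{thebibliography}
\end{document}
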